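\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\VV}{\mathfrak{V}}
\newcommand{\seq}{\subseteq}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The Engel problem for NIP groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $n$-Engel group with an NIP theory is nilpotent. This settles, in a stronger form, a conjecture of d'Elb\'ee, Davoust and Tindzogho Ntsiri. We also prove that NIP groups whose exponent is a power of $2$ are nilpotent, so that the Burnside problem has a positive answer for them.
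\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
A group is \emph{$n$-Engel} if it satisfies the law $[x,{}_n\,y]=1$. The Engel problem asks whether such a group must be locally nilpotent. The answer is positive for $n\leq 4$ (see \cite{HV}) and for residually finite groups \cite{Wilson}; a survey is given in \cite{Traustason}. Even a locally nilpotent $n$-Engel group need not be nilpotent.

D'Elb\'ee, Davoust and Tindzogho Ntsiri \cite{DDT} proved that NIP rings of bounded nilexponent are nilpotent, and proposed two statements about groups. The first is a general principle: a tame structure which is uniformly locally nilpotent should be nilpotent. The second is their Conjecture 1.1, that NIP $n$-Engel groups are locally nilpotent. Together these predict that NIP $n$-Engel groups are nilpotent. The conjecture has no counterpart for rings of bounded nilexponent, which are always locally nilpotent.

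The prediction is known for stable groups. There it follows from the work of Derakhshan and Wagner \cite{DW,Wagner} on groups with the minimal condition on centralizers. Related results for simple theories are due to Hempel \cite{Hempel}. For $\omega$-categorical structures, see Krupi\'nski \cite{Krupinski} and the recent papers \cite{dE,dET}. In that setting local finiteness is automatic, so the Engel problem itself does not arise.

\subsection{Results}
We confirm the prediction for every $n$.

\begin{theorem*}[Theorem \ref{thm:engel}]
Every NIP $n$-Engel group is nilpotent.
\end{theorem*}

The first half of the proof also applies to another problem of Burnside type. There are infinite finitely generated groups of exponent $2^n$ for all large $n$ \cite{Ivanov}, and none of them is NIP.

\begin{theorem*}[Theorem \ref{thm:burnside}]
Every NIP group of exponent dividing $2^n$ is nilpotent, hence locally finite.
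\end{theorem*}

Section \ref{sec:nilp} bounds the class of the nilpotent subgroups of the groups under consideration. In Section \ref{sec:critical} we take a counterexample for which this bound is as small as possible. Adapting Baer's argument on intersections of maximal nilpotent subgroups \cite{Baer}, we show that the bound is $1$. This is enough for $2$-groups. In Section \ref{sec:engel} we treat the Engel case by constructing a subgroup of class $2$ in such a counterexample.

\subsection{The case of stable groups}
It is instructive to see where stability would end the proof. In a minimal counterexample, every finite set of commuting elements has a nonabelian centralizer (Lemma \ref{lm:centralizer}). We can therefore keep enlarging such a set so that its centralizer strictly decreases. In a stable group this is absurd. In an NIP group it is not: the Heisenberg group over a suitable quotient of a valuation ring has infinite chains of centralizers.

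We use these long chains instead. The Engel law turns a long chain into a nontrivial conjugation which moves a large commuting set to a set that still commutes with it. We then try to extend such partial conjugations indefinitely. If the attempt always fails, a single existential formula can read off the exponents $\varepsilon_i\in\{0,1\}$ of a long product $g_1^{\varepsilon_1}\cdots g_N^{\varepsilon_N}$, which gives the independence property. Reading digits in this way is familiar from the study of expansions of the real line, see \cite{HieronymiWalsberg}.

\subsection*{Notations and conventions}
We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$, $[x,{}_0\,y]=x$ and $[x,{}_{i+1}\,y]=[[x,{}_i\,y],y]$. We often use the following remark: if $H$ is a subgroup containing $x$, then
\begin{equation}\label{eq:basic}
[y,x]\in H\iff x^y\in H .
\end{equation}
An element $x$ is \emph{left Engel} if for every $y$ there is $i$ with $[y,{}_i\,x]=1$. The terms of the derived, lower central and upper central series of $F$ are $F^{(i)}$, $\gamma_i(F)$ and $Z_i(F)$. An \emph{NIP group} is a group interpretable in an NIP structure. Definable means definable with parameters, possibly in an imaginary sort.

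\section{NIP groups and chain conditions}

\subsection{Centralizers}
We refer to \cite{Simon} for background on NIP theories.

\begin{fact}[Baldwin--Saxl \cite{BS}]\label{fact:BS}
For an NIP group $G$ there is $k\geq 1$ such that every finite $X\seq G$ has a subset $X_0$ of size at most $k$ with $C_G(X_0)=C_G(X)$.
\end{fact}

We call such a $k$ a \emph{breadth} of $G$. The centralizer of any finite set is then the centralizer of a $k$-tuple.

\begin{fact}[Shelah \cite{Shelah}]\label{fact:shelah}
The expansion of an NIP structure by all externally definable sets is NIP.
\end{fact}

\begin{lemma}\label{lm:closed}
Every NIP structure has an NIP expansion in which, for every definable group $G$ and every subset $X\seq G$, the centralizer $C_G(X)$ is definable.
\end{lemma}
\begin{proof}
Let $G$ be a definable group of breadth $k$, let $X\seq G$, and let $\bar y$ be a $k$-tuple of variables. Consider the formulas ``$g$ centralizes $\bar y$'' for $g\in C_G(X)$, and their negations for $g\in G\setminus C_G(X)$. By Fact \ref{fact:BS} this set is finitely satisfiable, so $C_G(X)$ is externally definable. Now apply Fact \ref{fact:shelah} $\omega$ times. Each formula of the resulting language belongs to a finite stage, so the resulting structure is NIP and has the required property.
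\end{proof}

\emph{We always regard an NIP group as living in a structure as in Lemma \ref{lm:closed}.} No saturation is assumed. Definable subgroups of NIP groups, and their quotients by definable normal subgroups, are again NIP groups.

We also need a case of the $\varepsilon$-net theorem.

\begin{fact}[Haussler--Welzl \cite{HW}]\label{fact:net}
For every $v$ there is $m$ with the following property. Let $\mathcal S$ be a family of subsets of a finite probability space, of VC-dimension at most $v$. Then, with probability at least $1/2$, a sample of $m$ independent random points meets every member of $\mathcal S$ of measure at least $1/2$.
\end{fact}

\subsection{Two varieties}
Fix $n\geq1$. In Sections \ref{sec:nilp} and \ref{sec:critical}, $\VV$ denotes either the variety of $n$-Engel groups or the variety of groups of exponent dividing $2^n$.

\begin{fact}\label{fact:variety}
\begin{enumerate}[label=(\alph*)]
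\item Every solvable group in $\VV$ is locally nilpotent.
\item There is a function $f$ such that every nilpotent $d$-generator group in $\VV$ has class at most $f(d)$.
\end{enumerate}
\end{fact}

For Engel groups, (a) is due to Gruenberg \cite{Gruenberg}. For exponent $2^n$ it holds because periodic solvable groups are locally finite. For exponent $2^n$, (b) is Zelmanov's solution of the restricted Burnside problem \cite{Zelmanov}. For Engel groups, (b) follows from Wilson's theorem \cite{Wilson} that finitely generated residually finite $n$-Engel groups are nilpotent: otherwise a suitable $d$-generator subgroup of a cartesian product of finitely generated nilpotent groups would contradict that theorem.

\section{Nilpotent subgroups}\label{sec:nilp}

\subsection{Derived length}
Like Bryant \cite{Bryant}, we look at the centralizers of the terms of the derived series. For us this chain need not stabilize, and we use random subproducts \cite{BLS} to find a few elements which control half of its steps at once.

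\begin{lemma}\label{lm:derived}
Let $G\in\VV$ be an NIP group. There is a bound on the derived length of the nilpotent subgroups of $G$.
\end{lemma}
\begin{proof}
It suffices to consider a finitely generated nilpotent subgroup $F=\gen{a_1,\dots,a_s}$. Put $C_t=C_F(F^{(t)})$. These subgroups are normal in $F$ and increase with $t$. By the three subgroups lemma, if $x\in F$ and $[x,F]\seq C_t$, then $x\in C_{t+1}$. So for $x\in F\setminus C_{t+1}$ the set
\[
H_{t,x}=\{a\in F : [x,a]\in C_t\}
\]
is a proper subgroup of $F$.

Let $\mu$ be the distribution of $a_1^{\varepsilon_1}\cdots a_s^{\varepsilon_s}$, where the $\varepsilon_i\in\{0,1\}$ are independent and uniform. Every proper subgroup $H$ of $F$ has $\mu(H)\leq 1/2$. Indeed, take the last $i$ with $a_i\notin H$. Once the other exponents are fixed, at most one value of $\varepsilon_i$ gives an element of $H$.

Each $F^{(t)}$ is finitely generated, so its centralizer in $G$ is that of a $k$-tuple, where $k$ is a breadth of $G$. Hence the sets $F\setminus H_{t,x}$ are traces on $F$ of instances of a single formula. They form a family whose VC-dimension is bounded independently of $F$. Let $m$ be given by Fact \ref{fact:net} for this bound. Call $X\seq F$ \emph{good at $t$} if $X\not\seq H_{t,x}$ for all $x\in F\setminus C_{t+1}$. For each $t$, a sample of $m$ points drawn from $\mu$ is good at $t$ with probability at least $1/2$.

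Suppose that $F^{(d+1)}\neq1$, so that $C_d\neq F$. By averaging, there is a set $X$ of size at most $m$ which is good at $t_1,\dots,t_l$, where $d>t_1>\dots>t_l\geq0$ and $l\geq d/2$. Take $x\in F\setminus C_d$. As $x\notin C_{t_1+1}$, there is $b_1\in X$ with $[x,b_1]\notin C_{t_1}$. Then $[x,b_1]\notin C_{t_2+1}$, and we can repeat the step. We obtain $b_1,\dots,b_l\in X$ with $[x,b_1,\dots,b_l]\neq 1$. Fact \ref{fact:variety}(b), applied to $\gen{x,X}$, gives $d/2\leq l<f(m+1)$.
\end{proof}

\subsection{Nilpotency class}
The next lemma is a version for group actions of the commutative case of the theorem on nilrings in \cite{DDT}.

\begin{lemma}\label{lm:action}
Let $G\in\VV$ be an NIP group, $E$ a definable abelian subgroup, and $N$ a solvable subgroup of $N_G(E)$. If $N/C_N(E)$ is nilpotent, then $N$ acts nilpotently on $E$.
\end{lemma}
\begin{proof}
We use induction on the class $s$ of $N/C_N(E)$, for all $G$ at once. The case $s=0$ is trivial. Let $B/C_N(E)$ be the center of $N/C_N(E)$. Write $E$ additively, as a module over the commutative ring of endomorphisms generated by $B$. Let $k$ be a breadth of $G$ and $l=f(k+1)$.

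Given a finite $B_0\seq B$, choose $B_1\seq B_0$ of size at most $k$ with the same centralizer. Let $\mathfrak a$ be the ideal generated by the elements $b-1$ for $b\in B_1$. The group $EN$ is solvable, so $E\mathfrak a^{l}=0$ by Fact \ref{fact:variety}. If $x\mathfrak a^{j}=0$ with $j\geq1$, then $x\mathfrak a^{j-1}$ is centralized by $B_1$, hence by $B_0$. Thus $x(b-1)\mathfrak a^{j-1}=0$ for all $b\in B_0$. It follows that every product of $l$ factors $b-1$ with $b\in B_0$ kills $E$. Since $l$ does not depend on $B_0$, the group $B$ acts nilpotently on $E$.

Put $E_0=0$ and $E_{j+1}/E_j=C_{E/E_j}(B)$, so that $E_l=E$. These subgroups are $N$-invariant. They are definable, by Lemma \ref{lm:closed} applied successively in the groups $N_G(E_j)/E_j$. On each factor $E_{j+1}/E_j$ the group $N$ induces a group of class less than $s$, and the induction hypothesis applies in $N_G(E_j)/E_j$.
\end{proof}

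\begin{proposition}\label{prop:class}
Let $G\in\VV$ be an NIP group. Every solvable subgroup of $G$ is nilpotent, and there is a bound on the class of the nilpotent subgroups of $G$.
\end{proposition}
\begin{proof}
We prove the first statement by induction on the derived length of the subgroup $N\neq 1$, for all $G$ at once. Let $A$ be the last nontrivial term of the derived series of $N$, and let $E=C_G(C_G(A))$. This is a definable abelian subgroup which contains $A$ and is normalized by $N$. By the induction hypothesis in $N_G(E)/E$, the group $NE/E$ is nilpotent, and hence so is $N/C_N(E)$. By Lemma \ref{lm:action}, $N$ acts nilpotently on $E$. So $N$ is nilpotent.

Suppose that $G$ has nilpotent subgroups $N_i$ whose classes tend to infinity. A nonprincipal ultraproduct of the $N_i$ is a subgroup of an ultrapower of $G$, which is an NIP group in $\VV$. This subgroup is solvable by Lemma \ref{lm:derived}, but it is not nilpotent. This contradicts the first statement.
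\end{proof}

We write $c(G)$ for the largest class of a nilpotent subgroup of $G$. The definability statement below is close to de Aldama's theorem on nilpotent envelopes \cite{deAldama}.

\begin{corollary}\label{cor:maximal}
Let $G\in\VV$ be an NIP group.
\begin{enumerate}[label=(\alph*)]
\item Every nilpotent subgroup lies in a maximal nilpotent subgroup. Maximal nilpotent subgroups are self-normalizing and definable.
\item There is a definable nilpotent normal subgroup $R(G)$ which contains every solvable normal subgroup of $G$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Existence follows from Zorn's lemma and the bound $c(G)$. Let $S$ be maximal nilpotent. If $y$ normalizes $S$, then $\gen{S,y}$ is solvable, hence nilpotent, so $y\in S$. It follows that $Z_{i+1}(S)/Z_i(S)$ is the full centralizer of $S/Z_i(S)$ in $N_G(Z_i(S))/Z_i(S)$. By Lemma \ref{lm:closed} and induction, every $Z_i(S)$ is definable, and so is $S$.

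(b) Let $R(G)$ be the intersection of the conjugates of $S$. If $N$ is a solvable normal subgroup, then $NS$ is solvable, hence nilpotent. So $N\leq S$, and therefore $N\leq R(G)$.
\end{proof}

\section{Minimal counterexamples}\label{sec:critical}

\subsection{Critical groups}
Suppose that $\VV$ contains a non-nilpotent NIP group. Let $c\geq1$ be the least value of $c(G)$ among all such groups.

\begin{definition}
A group is \emph{critical} if it is a non-nilpotent NIP group $G\in\VV$ with $c(G)=c$.
\end{definition}

Every non-nilpotent definable subgroup of a critical group $G$ is critical. So is $G/R(G)$. Indeed, the preimage of a nilpotent subgroup of $G/R(G)$ is solvable, hence nilpotent of class at most $c$. In particular $G/R(G)$ is not nilpotent, and $c(G/R(G))=c$ by minimality.

\begin{lemma}\label{lm:radical}
If $G$ is critical, then $C_G(R(G))$ is not nilpotent.
\end{lemma}
\begin{proof}
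Put $R=R(G)$. As $G/R$ is critical, it has a nilpotent subgroup $W/R$ of class exactly $c$. The group $W$ is nilpotent of class at most $c$. So $\gamma_c(W)$ centralizes $R$, but is not contained in $R$. Thus the normal subgroup $C_G(R)$ is not contained in $R$, and it cannot be nilpotent.
\end{proof}

The next lemma is Baer's argument \cite{Baer}. A maximal intersection need not exist here, so we maximize along the upper central series of one of the two subgroups.

\begin{lemma}\label{lm:baer}
Let $G$ be critical and $x\in G$ a left Engel element. There is a non-nilpotent definable subgroup $K$ with $x\in R(K)$.
\end{lemma}
\begin{proof}
Let $S$ be a maximal nilpotent subgroup containing $x$. Take $y\notin S$, and let $g$ be the last term of the sequence $([y,{}_i\,x])_i$ which lies outside $S$. By \eqref{eq:basic} we have $x^g\in S$. Since $S$ is self-normalizing, $S^{g^{-1}}$ is a second maximal nilpotent subgroup containing $x$.

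Among the maximal nilpotent subgroups $T\neq S$ containing $x$, choose one which contains $Z_j(S)$ for the largest possible $j$. Put $I=S\cap T$ and $K=N_G(I)$. Then $K$ is definable and contains $Z_{j+1}(S)$, because $[Z_{j+1}(S),I]\leq Z_j(S)\leq I$. Since $I$ is a proper subgroup of the nilpotent group $T$, we have $N_T(I)>I$, so $K\not\leq S$. If $K$ were nilpotent, a maximal nilpotent subgroup containing it would contradict the choice of $j$. Finally, $x\in I\leq R(K)$.
\end{proof}

\begin{lemma}\label{lm:centralizer}
Let $G$ be critical and $V$ a finitely generated nilpotent subgroup. Then $C_G(V)$ is not nilpotent.
\end{lemma}
\begin{proof}
Choose a series $1=V_0\leq\dots\leq V_m=V$ of normal subgroups of $V$ with $V_{i+1}=\gen{V_i,x_i}$. In the case of exponent $2^n$, choose it so that $x_i^2\in V_i$. We show by induction on $i$ that $C_G(V_i)$ is not nilpotent. This is clear for $i=0$.

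Suppose that $D=C_G(V_i)$ is not nilpotent. Let $S$ be a maximal nilpotent subgroup of $N_G(D)$ containing $V$. Then $H=DS$ is a non-nilpotent definable subgroup. The nilpotent group $S\cap C_G(D)$ is normalized by $S$ and centralized by $D$, and it contains $V_i$. Hence $V_i\leq R(H)$.

The image of $x_i$ in $H/R(H)$ is a left Engel element. In the Engel case this is clear. In the other case it follows from the identity $[y,{}_{j+1}\,x]=[y,x]^{(-2)^j}$, valid whenever $x^2=1$. Apply Lemma \ref{lm:baer} in $H/R(H)$. We get a non-nilpotent definable subgroup $K/R(H)$ such that $R(K/R(H))$ contains the image of $x_i$. The preimage of $R(K/R(H))$ is a solvable normal subgroup of $K$, so $V_{i+1}\leq R(K)$. By Lemma \ref{lm:radical} applied to $K$, the group $C_G(V_{i+1})$ is not nilpotent.
\end{proof}

\begin{proposition}\label{prop:abelian}
We have $c=1$: every nilpotent subgroup of a critical group is abelian.
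\end{proposition}
\begin{proof}
Suppose that $c\geq2$. Then every critical group contains two noncommuting elements which generate a nilpotent subgroup. Start with a critical group $G_0$. Given $G_i$, choose such a pair $x_i,y_i\in G_i$ and put $G_{i+1}=C_{G_i}(x_i,y_i)$. This group is critical by Lemma \ref{lm:centralizer}. Now $x_i$ commutes with $y_j$ if and only if $i\neq j$. For every $k$, the set $\{x_0,\dots,x_k\}$ therefore has a smaller centralizer in $G_0$ than each of its proper subsets. This contradicts Fact \ref{fact:BS}.
\end{proof}

\subsection{The case of $2$-groups}
We can already conclude for one of the two varieties.

\begin{theorem}\label{thm:burnside}
Every NIP group of exponent dividing $2^n$ is nilpotent, hence locally finite.
\end{theorem}
\begin{proof}
Otherwise there is a critical group $G$. The critical group $\bar G=G/R(G)$ is nontrivial and has no nontrivial abelian normal subgroup. Any two involutions of $\bar G$ generate a finite $2$-group, so they commute by Proposition \ref{prop:abelian}. Then the involutions generate a nontrivial abelian normal subgroup of $\bar G$, a contradiction.
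\end{proof}

\section{Engel groups}\label{sec:engel}

Throughout this section, $G$ is a critical group for the variety of $n$-Engel groups, $k$ is a breadth of $G$, and $C(X)$ means $C_G(X)$.

\begin{definition}
A \emph{clique} is a finite set of pairwise commuting elements of $G$. An element $g$ \emph{carries} a clique $V$ if $V\cup V^g$ is a clique. Two elements $g,h$ \emph{agree} on a set $P$ if $p^g=p^h$ for all $p\in P$.
\end{definition}

By Lemma \ref{lm:centralizer}, the centralizer of every clique is nonabelian.

\subsection{Chains of cliques}
The Engel law involves one element at a time. The Baldwin--Saxl condition allows us to apply it to a whole clique, provided that we may choose the clique from a long chain.

\begin{lemma}\label{lm:chain}
Let $m=k(n+1)$, and let $B_0\seq\dots\seq B_m$ be cliques with strictly decreasing centralizers. There are $1\leq i<m$ and $g\in C(B_0)\setminus C(B_i)$ such that $g$ carries $B_{i+1}$.
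\end{lemma}
\begin{proof}
Choose $v_1,\dots,v_k\in B_m$ with $C(v_1,\dots,v_k)=C(B_m)$. For $0\leq j\leq k$ put
\[
D_j=C(B_0\cup\{v_1,\dots,v_j\}),\qquad a_j=\max\{i : D_j\leq C(B_i)\}.
\]
Then $a_0=0$ and $a_k=m$. So there is $j\geq1$ such that $a=a_{j-1}$ and $b=a_j$ satisfy $b-a\geq n+1$.

For $y\in D_{j-1}$ let $\lambda(y)$ be the largest $i\leq b$ with $y\in C(B_i)$. Choose $y_0\in D_{j-1}$ with $\lambda(y_0)=a$, and put $y_l=[y_0,{}_l\,v_j]$. These elements lie in $D_{j-1}$, since $v_j$ does. As $y_n=1$, we have $\lambda(y_n)=b$. Hence $\lambda(y_{l+1})\geq\lambda(y_l)+2$ for some $l<n$. Put $y=y_l$ and $i=\lambda(y)+1$. Then $i+1\leq b$, $y\notin C(B_i)$ and $[y,v_j]\in C(B_{i+1})$.

Let $g=y^{-1}$. By \eqref{eq:basic}, $v_j^y$ centralizes $B_{i+1}$, so $B_{i+1}^g$ centralizes $v_j$. It also centralizes $B_0\cup\{v_1,\dots,v_{j-1}\}$, because this set commutes with $B_{i+1}$ and with $g$. Therefore
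\[
B_{i+1}^g\seq D_j\leq C(B_b)\leq C(B_{i+1}).\qedhere
\]
\end{proof}

\subsection{Ladders}
We now isolate the configuration which produces the independence property.

\begin{definition}
A \emph{ladder} of length $N\geq0$ consists of cliques $V_1\seq\dots\seq V_{N+1}$, cliques $P_1,\dots,P_N$ and elements $g_1,\dots,g_N$ such that, for $1\leq t\leq N$:
\begin{enumerate}[label=(L\arabic*)]
\item $g_s$ centralizes $P_t$ for all $s<t$;
\item $V_t^{g_t}\seq V_{t+1}$;
\item no element of $G$ which agrees with $g_t$ on $P_t$ carries $V_{t+1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:ladder}
There is a bound on the length of the ladders in $G$.
\end{lemma}
\begin{proof}
For $k$-tuples $\bar p,\bar q,\bar z$, consider the formula
\[
\varphi(x;\bar p,\bar q,\bar z):\qquad \exists h\ \big(hx^{-1}\in C(\bar p)\ \wedge\ \bar q^{\,h}\seq C(\bar z)\big).
\]
Given a ladder of length $N$, choose $k$-tuples $\bar p_t$, $\bar q_t$ and $\bar z$ with the same centralizers as $P_t$, $V_{t+1}$ and $V_{N+1}$ respectively. Whether two sets commute elementwise is unchanged if we replace either of them by a set with the same centralizer. So $\varphi(x;\bar p_t,\bar q_t,\bar z)$ holds if and only if there is $h$ which agrees with $x$ on $P_t$ and such that $V_{t+1}^h$ commutes with $V_{N+1}$.

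For $\varepsilon\in\{0,1\}^N$ put $x_\varepsilon=g_1^{\varepsilon_1}\cdots g_N^{\varepsilon_N}$. We claim that
\[
\varphi(x_\varepsilon;\bar p_t,\bar q_t,\bar z)\iff\varepsilon_t=0 .
\]
Let $w=g_{t+1}^{\varepsilon_{t+1}}\cdots g_N^{\varepsilon_N}$. By (L1), $x_\varepsilon$ agrees with $g_t^{\varepsilon_t}w$ on $P_t$. By (L2), $V_{t+1}^w\seq V_{N+1}$. If $\varepsilon_t=0$, then $h=w$ is a witness for the formula.

Suppose that $\varepsilon_t=1$ and that $h$ is a witness. Then $h'=hw^{-1}$ agrees with $g_t$ on $P_t$. Moreover $V_{t+1}^{h'}$ commutes with $V_{N+1}^{w^{-1}}$, which contains $V_{t+1}$. So $h'$ carries $V_{t+1}$, contrary to (L3). This proves the claim. As $\varphi$ is NIP, $N$ is bounded.
\end{proof}

\subsection{Shifts}
Our aim is an element $e$ and a conjugation $u$ which moves it, such that many consecutive conjugates $e,e^u,e^{u^2},\dots$ commute. To obtain them by induction, we also ask that the conjugation can be extended to any larger clique.

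\begin{definition}
Let $B$ be a clique and $r\geq1$. An \emph{$r$-shift over $B$} is a triple $(e,u,W)$, where $e,u\in G$ and $W$ is a clique, such that:
\begin{enumerate}[label=(S\arabic*)]
\item $u\in C(B)$, $e^u\neq e$, and $W\supseteq B\cup\{e,e^u,\dots,e^{u^r}\}$;
\item every clique $V\supseteq W$ is carried by some element which agrees with $u$ on $B\cup\{e,e^u,\dots,e^{u^{r-1}}\}$.
\end{enumerate}
\end{definition}

Each failure of (S2) provides one step of a ladder. This is used in both of the next two lemmas.

\begin{lemma}\label{lm:first}
There is a $1$-shift over every clique.
\end{lemma}
\begin{proof}
Suppose that there is no $1$-shift over $B$. Say that a ladder lies \emph{above} a clique $B'$ if $B'\seq V_1$ and all the $g_t$ centralize $B'$. We show by induction on $N$ that above every clique $B'\supseteq B$ there is a ladder of length $N$. This contradicts Lemma \ref{lm:ladder}. For $N=0$, take $V_1=B'$.

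Assume the statement for $N$. We construct cliques $B'=B_0\seq\dots\seq B_m$, where $m=k(n+1)$. Given $B_i$, choose a noncentral element $x_i$ of the nonabelian group $C(B_i)$. Choose a ladder $\mathcal L_i$ of length $N$ above $B_i\cup\{x_i\}$, and let $B_{i+1}$ be its largest clique $V_{N+1}$. Since $x_i\in B_{i+1}$, the centralizers of the $B_i$ strictly decrease.

By Lemma \ref{lm:chain}, there are $i<m$ and $g\in C(B')\setminus C(B_i)$ such that $g$ carries $B_{i+1}$. Pick $e\in B_i$ with $e^g\neq e$, and put $W=B_{i+1}\cup B_{i+1}^g$. The triple $(e,g,W)$ satisfies (S1) over $B$ with $r=1$, so it fails (S2). Let $V\supseteq W$ be a clique witnessing the failure. Extend $\mathcal L_i$ by
\[
P_{N+1}=B\cup\{e\},\qquad g_{N+1}=g,\qquad V_{N+2}=V .
\]
The elements $g_1,\dots,g_N$ of $\mathcal L_i$ centralize $B_i$, which contains $P_{N+1}$, so (L1) holds. Conditions (L2) and (L3) hold by the choice of $V$. We have obtained a ladder of length $N+1$ above $B'$.
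\end{proof}

\begin{lemma}\label{lm:next}
If there is an $r$-shift over every clique, then there is an $(r+1)$-shift over every clique.
\end{lemma}
\begin{proof}
Suppose that there is no $(r+1)$-shift over $B$. We construct a ladder of any given length $N$, contrary to Lemma \ref{lm:ladder}.

Put $W_{N+1}=B$. For $t=N,N-1,\dots,1$, in this order, choose an $r$-shift $(e_t,u_t,W_t)$ over $W_{t+1}$. Then $W_1\supseteq\dots\supseteq W_N\supseteq B$. Put
\[
P_t=B\cup\{e_t^{u_t^i}:0\leq i\leq r\}\seq W_t .
\]

We now go in the opposite order, starting from $V_1=W_1$. Suppose that the clique $V_t\supseteq W_1$ has been defined. By (S2) there is $g_t$ which carries $V_t$ and agrees with $u_t$ on $W_{t+1}\cup\{e_t^{u_t^i}:0\leq i<r\}$. Then $g_t$ centralizes $W_{t+1}$, and
\[
e_t^{g_t^i}=e_t^{u_t^i}\in V_t\quad\text{for }0\leq i\leq r,\qquad e_t^{g_t^{r+1}}\in V_t^{g_t}.
\]
So the triple $(e_t,g_t,V_t\cup V_t^{g_t})$ satisfies (S1) over $B$ for $r+1$, and it must fail (S2). This means that there is a clique $V_{t+1}\supseteq V_t\cup V_t^{g_t}$ which is carried by no element agreeing with $g_t$ on $P_t$.

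Conditions (L2) and (L3) hold by construction. If $s<t$, then $g_s$ centralizes $W_{s+1}\supseteq W_t\supseteq P_t$, which is (L1).
\end{proof}

\subsection{NIP Engel groups}
We can now prove the main result.

\begin{theorem}\label{thm:engel}
Every NIP $n$-Engel group is nilpotent.
\end{theorem}
\begin{proof}
Otherwise there is a critical group $G$. By Lemmas \ref{lm:first} and \ref{lm:next}, it has an $n$-shift $(e,u,W)$ over the empty clique. The subgroup $A=\gen{e,e^u,\dots,e^{u^n}}$ is abelian, and it contains $[e,{}_i\,u]$ for all $i\leq n$.

We have $[e,u]\neq1$ and $[e,{}_n\,u]=1$. Let $i\geq1$ be the largest integer with $[e,{}_i\,u]\neq1$, and put $a=[e,{}_{i-1}\,u]$. The nontrivial commutator $[a,u]$ commutes with $u$ by the choice of $i$. It commutes with $a$ because both lie in $A$. So $\gen{a,u}$ is nilpotent of class exactly $2$, which contradicts Proposition \ref{prop:abelian}.
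\end{proof}

By compactness, an $\omega$-saturated group in which every element is left Engel is $n$-Engel for some $n$. We deduce the following.

\begin{corollary}
An $\omega$-saturated NIP group in which every element is left Engel is nilpotent.
\end{corollary}

\begin{remark}
Saturation cannot be dropped. Let $A$ be one of the commutative NIP nilrings of \cite[Section 3.1]{DDT} which are not nilpotent. The group $A\rtimes(1+A)$, where $1+A$ acts by multiplication, is NIP and locally nilpotent, but it is not nilpotent.
\end{remark}

\begin{remark}
In Lemma \ref{lm:ladder} the quantifier ranges over the group itself. Our proof therefore applies to definable and externally definable $n$-Engel subgroups of NIP groups, but not to arbitrary ones. It also leaves untouched the Engel problem for NTP$_2$ groups and the Burnside problem for NIP groups of odd exponent.
\end{remark}

\end{document}
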